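# A Separator Theorem for Hypergraphs, with an Application to Sparse Supports

Claude

*Autonomous unpublished manuscript*

**Abstract.** A support of a hypergraph is a graph on its vertices in which every hyperedge is connected. Supports with small separators underlie many approximation schemes, but their existence has been established one family of hypergraphs at a time. We characterize the hereditary classes that have such supports: it is necessary and sufficient that the subcubic induced subgraphs of the incidence graphs have strongly sublinear treewidth. The characterization rests on a separator theorem for hypergraphs that is tight up to logarithmic factors, and it comes with a polynomial-time construction of the supports. In every such class, Hitting Set and Set Cover have a polynomial-time approximation scheme, and their weighted versions have a quasi-polynomial one. The weighted result covers distance-$r$ domination in minor-free graphs and in disk graphs, with $r$ part of the input.

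## 1 Introduction

Let $H=(V,E)$ be a hypergraph. A graph $G$ with vertex set $V$ is a *support* of $H$ if $G[e]$ is connected for every nonempty $e\in E$. A support replaces many sets by one graph, and a sparse support makes the tools of sparse graphs available for $H$. Planar supports were introduced for drawing set systems [19]. Deciding whether one exists is NP-complete [6, 19], even for linear 3-uniform hypergraphs [10].

**Supports and separators.** Van Bevern, Kanj, Komusiewicz, Niedermeier, and Sorge [3] cut an $r$-outerplanar support along nested separators and glue the pieces. This yields a kernel for finding such supports, and they ask about divide-and-conquer uses of their separators. The difficulty is that the separators live in the support, which is unknown. We take separators in the hypergraph itself and build the support from them.

Small separators are also what makes supports useful for the following problem.

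> **Weighted Hitting Set**
> *Input:* A hypergraph without empty hyperedges, and nonnegative vertex costs.
> *Task:* Find a cheapest vertex set that meets every hyperedge.

Hitting Set is the case of unit costs, and Set Cover is the same problem in the dual hypergraph. Algorithms for these problems need supports of *subhypergraphs*, which a support of $H$ does not provide. Even deleting one of two twins can destroy all planar supports [3]. We therefore ask: *which hereditary classes of hypergraphs have supports with small separators?*

**Known results.** For tree supports there is a classical answer. All subhypergraphs have one exactly if the incidence graph has no induced cycle of length at least six [23]. Beyond trees, the known conditions are sufficient ones, each with its own proof. Mustafa and Ray [27] used planar graphs of this kind to show that local search is a polynomial-time approximation scheme (PTAS) for geometric hitting set problems. Raman and Ray [31] constructed planar supports for non-piercing regions. Raman and Singh [32] treated host graphs of bounded genus or treewidth, and asked for necessary and sufficient conditions for sparse supports.

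Less is known with costs. Mustafa, Raman, and Ray [26] gave a quasi-polynomial-time approximation scheme (QPTAS) for covering by pseudodisks and by halfspaces in $\mathbb R^3$, using geometric separators. For weighted distance-$r$ domination in minor-free graphs, Filtser and Le [12] gave a QPTAS that may exceed the radius by a factor $1+\varepsilon$. Browne and Chang [5] use supports to approximate the planar case without exceeding the radius.

**Our contributions.** We show that the only obstructions are induced subdivisions of subcubic graphs in the incidence graph. We call these subcubic graphs *patterns*. Suppose every $k$-vertex pattern has treewidth at most $\kappa\sqrt k$. Then a hypergraph with $n$ vertices and $m$ hyperedges has a support of treewidth $O(\kappa\sqrt n\log^2 n\log(m+2))$, computable in expected polynomial time (Theorem 4.2). Up to the logarithms, this extends the separator theorems for planar, bounded-genus, and minor-free graphs to hypergraphs.

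The characterization follows (Theorem 4.3). A hereditary class has supports of strongly sublinear treewidth exactly if the subcubic induced subgraphs of its incidence graphs have strongly sublinear treewidth. The supports can then be chosen with linearly many edges and with divisions into small pieces. The condition is self-dual, so supports for a class always give supports for its dual. It holds whenever the incidence graphs exclude an induced minor.

Every class satisfying the condition has a PTAS for Hitting Set and Set Cover (Theorem 4.5), and a randomized QPTAS for their weighted versions (Theorem 4.6). Neither needs a geometric representation. To our knowledge, this gives the first QPTAS for weighted distance-$r$ domination in minor-free graphs that respects the radius. It also appears to give the first approximation schemes for distance-$r$ domination in disk graphs with unbounded $r$.

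Section 3 states the structural results, Section 4 applies them, and Section 5 proves them. Sections 6 and 7 contain limiting examples and a by-product on independent sets.

## 2 Preliminaries

**Graphs.** A graph is *subcubic* if its maximum degree is at most three. We write $\operatorname{tw}$ for treewidth and $N[z]$ for the closed neighborhood of $z$. Two vertex sets *touch* if they intersect or are joined by an edge. An *induced minor* is obtained by deleting vertices and contracting edges. A *long subdivision* replaces every edge by a path with at least three edges.

An *$r$-division* of an $n$-vertex graph is a family of vertex sets $W_i$, called *pieces*, such that $|W_i|\le r$ and every vertex and every edge lies in some piece. It has *excess* $\gamma$ if $\sum_i|W_i|\le(1+\gamma)n$.

**Hypergraphs.** Hyperedges may be repeated, and we put $n=|V|$ and $m=|E|$. The *incidence graph* $I(H)$ is the bipartite graph on $V\uplus E$ that joins $v$ to $e$ if $v\in e$. We call its vertices *nodes*. The *dual* of $H$ exchanges the two sides of $I(H)$.

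A *subhypergraph* is obtained by deleting hyperedges and by deleting vertices from $V$ and from all hyperedges. Thus subhypergraphs correspond to induced subgraphs of $I(H)$. We write $H[W]$ for the result of deleting the vertices outside $W$. A class is *hereditary* if it is closed under taking subhypergraphs.

**Tools.** We use four known facts.

- **(F1)** There is $\eta\in(0,1/4]$ such that, for each even $N\ge4$, some cubic graph $F_N$ on $N$ vertices has treewidth at least $2\eta N$. Cubic expanders [4] have this property. Throughout, $\delta:=\eta/36$.
- **(F2)** A $k$-vertex graph without a $K_t$ minor has treewidth less than $t^{3/2}\sqrt k$ [2].
- **(F3)** The greedy algorithm finds a hitting set whose cost is at most $1+\ln m$ times that of any fractional hitting set [8].
- **(F4)** A vertex set is *shattered* if each of its subsets is its intersection with some hyperedge. If no set of more than $d$ vertices is shattered, then there are at most $(n+1)^d$ distinct hyperedges [33].

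We also need the standard ball-carving partition (compare [24]).

**Lemma 2.1.** *Consider a metric space with $k$ points, in which infinite distances are allowed. Let $\lambda>0$ and $0<\theta\le1/2$. One can sample a partition into clusters, each contained in a ball of radius $\lambda^{-1}\ln(k/\theta)$, such that every set $Y$ of diameter at most $\Delta$*

*(a) meets more than one cluster with probability at most $2\lambda\Delta$, and*

*(b) meets at most $e^{\lambda\Delta}/(1-\theta)$ clusters in expectation.*

*Proof.* Process the points in a fixed order. Each point draws an independent exponential radius of rate $\lambda$ and claims all unclaimed points within that radius. Given that a ball reaches $Y$, it contains $Y$ with probability at least $e^{-\lambda\Delta}$. Hence $Y$ is split with probability at most $\lambda\Delta$, and it meets at most $e^{\lambda\Delta}$ clusters in expectation. Now condition on all radii being at most $\lambda^{-1}\ln(k/\theta)$, an event of probability at least $1-\theta$. ∎

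## 3 Separations and patterns

**Definition 3.1 (Separation).** A *separation* of $H$ is a pair $(A,B)$ with $A\cup B=V$ such that every hyperedge disjoint from $A\cap B$ lies in $A\setminus B$ or in $B\setminus A$. Its *order* is $|A\cap B|$. It is *balanced* if $|A\setminus B|,|B\setminus A|\le(1-\delta)n$.

So the separator $A\cap B$ must hit every hyperedge that crosses between the sides. Every separation of a support of $H$ is a separation of $H$.

**Definition 3.2 (Pattern).** A *pattern* of $H$ is a nonempty subcubic graph $F$ without isolated vertices such that some long subdivision of $F$ is an induced subgraph of $I(H)$. Let $\kappa(H)$ be the maximum of $1$ and of $\operatorname{tw}(F)/\sqrt{|V(F)|}$ over all patterns $F$.

The value $\kappa$ is invariant under duality and does not increase in subhypergraphs. Our main structural result is proved in Section 5.

**Theorem 3.3.** *Every hypergraph $H$ with $n\ge2$ has a balanced separation of order*
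$$O\bigl(\kappa(H)\sqrt n\,\log^2 n\,\log(m+2)\bigr).$$
*Such a separation can be found in expected polynomial time.*

The proof obtains patterns from random paths that rarely touch. Let $I$ be a graph with a nonempty set of *terminal* nodes. A *connector scheme* assigns to each ordered pair $(a,b)$ of terminals a random node set $Q(a,b)$ that is either empty, or connected and contains $a$ and $b$. The *random connector* is $Q(a,b)$ for independent uniform terminals $a$ and $b$. The scheme is *reliable* if the random connector is empty with probability at most $2\delta$. Its *touching probability* is the probability that two independent random connectors touch.

**Lemma 3.4.** *Let $N\ge4$ be even, and let $I$ have a reliable scheme with touching probability at most $\eta/(81N)$. Then there is a subcubic graph $F$ without isolated vertices, with $|V(F)|\le N$ and $\operatorname{tw}(F)\ge\eta N$, whose 1-subdivision is an induced minor of $I$. If $I$ is bipartite, then some union of at most $9N$ connectors contains an induced long subdivision of $F$.*

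This lemma is also proved in Section 5.

The closest earlier result is the theorem of Korhonen and Lokshtanov [21] that induced-minor-free graphs have separators of size $O(\sqrt{|E(G)|})$. Lemma 3.4 adapts their random embedding argument, which has precursors in the work of Matoušek [25] and Lee [22]. Applied to $I(H)$, their theorem gives a bound in the number of incidences, and the separator may contain hyperedges. For supports we need a bound in $n$ and a separator made of vertices. Our rounding step achieves this. It belongs to the flow–cut tradition, and related roundings for separators covered by few sets appear in [20].

The next lemma gives two ways to bound $\kappa$.

**Lemma 3.5.** *Suppose that $I(H)$ excludes some $t$-vertex graph as an induced minor, or that every subhypergraph of $H$ has a $K_t$-minor-free support. Then all patterns of $H$ are $K_t$-minor-free, and hence $\kappa(H)\le t^{3/2}$.*

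*Proof.* Let $F$ be a pattern. Every minor of $F$ is an induced minor of its long subdivision, which settles the first case.

For the second case, let $I(H')$ be the long subdivision and let $G$ be a support of $H'$. Represent a branch node that is a vertex $v$ by $\{v\}$, and a branch node that is a hyperedge by its vertex set. These sets are connected in $G$. They are disjoint because branch nodes are at distance at least three. Every other hyperedge of $H'$ has two vertices and so is an edge of $G$. Hence $F$ is a minor of $G$.

The bound on $\kappa$ follows from (F2). ∎

**Gluing supports.** Separations are defined so that supports of the two sides can be combined without compatibility conditions.

**Lemma 3.6.** *Let $(A,B)$ be a separation of $H$, and let $G_A$ and $G_B$ be supports of $H[A]$ and $H[B]$. Then $G_A\cup G_B$ is a support of $H$, and its treewidth is at most $|A\cap B|+\max\{\operatorname{tw}(G_A),\operatorname{tw}(G_B)\}$.*

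*Proof.* A hyperedge disjoint from $A\cap B$ lies on one side and is connected there. Any other hyperedge $e$ is the union of the connected sets $e\cap A$ and $e\cap B$, which share a vertex. Deleting $A\cap B$ leaves the disjoint union of a subgraph of $G_A$ and a subgraph of $G_B$. This gives the treewidth bound. ∎

## 4 Application: Sparse supports and approximation schemes

### 4.1 Which classes have sparse supports

**Construction 4.1.** Starting with $W=V$, define a graph $G_W$ as follows. If $|W|\le1$, return the clique on $W$. Otherwise, discard repeated hyperedges of $H[W]$ and compute a separation $(A,B)$ by Theorem 3.3. If its order exceeds $\delta|W|/2$, return the clique on $W$. If not, return $G_A\cup G_B$.

In a recursive step we have $|A|,|B|\le(1-\delta/2)|W|$. The recursion is therefore binary and of logarithmic depth, so it takes expected polynomial time. By Lemma 3.6, $G_V$ is a support of $H$.

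**Theorem 4.2.** *Every hypergraph $H$ with $n\ge2$ has a support of treewidth $O(\kappa(H)\sqrt n\log^2n\log(m+2))$, which can be found in expected polynomial time.*

*Proof.* Every separation in Construction 4.1 has order at most $s\sqrt{|W|}$, where $s=O(\kappa(H)\log^2n\log(m+2))$. A leaf of the recursion therefore has $|W|\le1$ or $|W|<(2s/\delta)\sqrt n$. Along any branch, the bounds $s\sqrt{|W|}$ decrease geometrically. Lemma 3.6 gives treewidth $O(s\sqrt n)$. ∎

**Theorem 4.3.** *For a hereditary class $\mathcal H$ of hypergraphs, the following are equivalent. Each statement asserts the existence of its own constant $\alpha\in(0,1)$.*

1. *Every member has a support of treewidth $O(n^{1-\alpha})$.*
2. *Every subcubic induced subgraph with $k$ nodes of the incidence graph of a member has treewidth $O(k^{1-\alpha})$.*
3. *Every member has a support with $O(n)$ edges that has, for every $r\ge2$, an $r$-division with excess $O(r^{-\alpha})$.*
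4. *The dual of every member has a support of treewidth $O(m^{1-\alpha})$.*

*If they hold, then Construction 4.1 finds supports as in (1) and (3).*

*Proof.* **(1) implies (2).** The subgraph is $I(H')$ for some $H'\in\mathcal H$. Take a tree decomposition of a support of $H'$, and add to each bag all hyperedges that meet it. The bags containing a given hyperedge form a subtree, because the hyperedge is connected in the support. Every vertex lies in at most three hyperedges, so bags grow by a factor of at most four. Empty hyperedges are isolated nodes and can be ignored.

**(2) implies (3).** Suppose that a set of $5N/2$ vertices is shattered. Then the 1-subdivision of $F_N$ occurs as a subhypergraph with hyperedges of size two. Its incidence graph is a long subdivision of $F_N$, with $O(N)$ nodes and treewidth at least $2\eta N$. By (2), $N$ is bounded. So (F4) shows that $H[W]$ has $|W|^{O(1)}$ distinct hyperedges.

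Let $F$ be a pattern of $H[W]$. Its subdivision has at most $4|W|$ nodes, so
$$\operatorname{tw}(F)/\sqrt{|V(F)|}\le\sqrt{\operatorname{tw}(F)}=O\bigl(|W|^{(1-\alpha)/2}\bigr).$$
By Theorem 3.3, the separations in Construction 4.1 have order $O(|W|^{1-\alpha/2}\log^3|W|)$. This is $O(|W|^{1-\alpha'})$ for $\alpha'=\alpha/3$. In particular, all leaves have size at most a constant $n_0$.

Let $r\ge n_0$. Stop each branch of the recursion at its first set of size at most $r$. These sets form an $r$-division of $G_V$. To bound the excess, walk down from the root at random, moving from a set split by $(A,B)$ to $A$ or $B$ with probability proportional to size. Since $|A|+|B|=|A\cup B|+|A\cap B|$, a piece $W$ is reached with probability at least
$$\frac{|W|}{n}\prod_{W'}\bigl(1+O(|W'|^{-\alpha'})\bigr)^{-1},$$
where $W'$ ranges over the proper ancestors of $W$. Their sizes exceed $r$ and decrease geometrically, so this probability is at least $(|W|/n)/(1+O(r^{-\alpha'}))$. The probabilities sum to one. Hence the excess is $O(r^{-\alpha'})$.

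For $r=n_0$ this shows that $G_V$ has $O(n)$ edges. For $2\le r<n_0$, use single edges and single vertices as pieces.

**(3) implies (1).** Take $r=\max\{2,\lfloor\sqrt n\rfloor\}$ and delete the $O(nr^{-\alpha})$ vertices that lie in several pieces. Every remaining component has at most $r$ vertices.

Finally, (2) is invariant under duality, so it is also equivalent to (4). ∎

We call a hereditary class *separable* if it satisfies these conditions.

**Corollary 4.4.** *Fix $t$. The hypergraphs whose patterns are all $K_t$-minor-free form a separable class. Each has a support with $O(n)$ edges and treewidth $O(\sqrt n\log^3n)$, and the same holds for its dual. This applies under either hypothesis of Lemma 3.5.*

*Proof.* The class is hereditary and closed under duality, and $\kappa$ is bounded on it. As above, a shattered set of $5N/2$ vertices yields the pattern $F_N$. So shattered sets have bounded size. By (F4), we may use $\log(m+2)=O(\log n)$ in Theorem 4.2. The preceding proof gives the number of edges. ∎

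### 4.2 Hitting sets

With divisions available, the local search analysis of Mustafa and Ray [27] applies.

**Theorem 4.5.** *Hitting Set and Set Cover have a PTAS on every separable class.*

*Proof.* By duality it suffices to treat Hitting Set. Let $0<\varepsilon\le1$, and choose $r=O(\varepsilon^{-1/\alpha})$ such that the excess in Theorem 4.3(3) is at most $\gamma=\varepsilon/8$. Start with $V$, and replace at most $r$ vertices by fewer vertices as long as this leaves a hitting set. This takes polynomial time for fixed $r$. Let $L$ be the result, and let $O^*$ be an optimal solution.

Consider the subhypergraph on $Y=L\triangle O^*$ formed by the hyperedges disjoint from $L\cap O^*$. Take a support of it with an $r$-division $(W_i)$ of excess $\gamma$. Let $L_i$ consist of the vertices of $L\cap W_i$ that lie in no other piece.

We claim that $(L\setminus L_i)\cup(O^*\cap W_i)$ is a hitting set. A hyperedge missed by $L\setminus L_i$ belongs to the subhypergraph. It meets both $L_i$ and $O^*$, so it contains a support edge from $L_i$ to $O^*$. Only $W_i$ can contain this edge, which proves the claim.

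Local optimality gives $|L_i|\le|O^*\cap W_i|$. Summing over $i$ yields
$$|L\setminus O^*|-\gamma|Y|\le|O^*\setminus L|+\gamma|Y|.$$
Thus $|L|-|O^*|\le2\gamma(|L|+|O^*|)$, and so $|L|\le(1+\varepsilon)|O^*|$. ∎

With costs, we instead alternate ball carving with branching on a node that lies close to many short paths. Such branching, and the potential used to analyze it, originate in algorithms for independent sets [13, 29].

**Theorem 4.6.** *On every separable class, Weighted Hitting Set and Weighted Set Cover have randomized algorithms of expected cost at most $(1+\varepsilon)\mathrm{OPT}$ and expected running time $2^{(\varepsilon^{-1}\log(n+m))^{O(1)}}$.*

*Proof.* Again it suffices to treat hitting sets. Let $c$ denote the costs, let $M=n+m$, and assume $\varepsilon\le1/2$. Put
$$D=\lceil\delta^{-1}\ln M\rceil,\quad \beta=\frac{\varepsilon}{10D},\quad h=\lceil\beta^{-1}\ln(M/\beta)\rceil,\quad K=\lceil\beta^{-1}(1+\ln M)\rceil .$$

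A recursive call receives a subhypergraph $H'$ with $m'$ hyperedges, none of them empty. If $m'=0$, it returns the empty set. Otherwise it explores a search tree. A state consists of a subhypergraph $J$ of $H'$, a set $S$ of chosen vertices, and a set $\mathcal D$ of deferred hyperedges. Initially $J=H'$ and $S=\mathcal D=\emptyset$.

*Branching.* Suppose that some hyperedge of $J$ has more than $(1-\delta)m'$ hyperedges within distance $h$ in $I(J)$. For hyperedges $e,f$ of $H'$, let $\mathcal P(e,f)$ be the set of $e$–$f$ paths in $I(J)$ with at most $2h$ edges. Define a connector scheme whose terminals are the hyperedges of $H'$: the connector $Q(e,f)$ is a uniformly random member of $\mathcal P(e,f)$, or is empty if there is none. This scheme is reliable, since $(1-\delta)^2\ge1-2\delta$.

Choose a node $z$ of $I(J)$ that maximizes the probability that the random connector meets $N[z]$. This takes $M^{O(h)}$ time. Branch as follows.

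- *Heavy steps.* If $z$ is a vertex, let $T=\{z\}$. If $z$ is a hyperedge, let $T$ range over all nonempty sets of at most $K$ of its vertices in $J$. Add $T$ to $S$. Delete from $J$ the nodes in $N[z]$ and all hyperedges meeting $T$.
- *Light step.* Delete $z$ from $J$. If $z$ is a hyperedge, add it to $\mathcal D$.

*Leaves.* If there is no such hyperedge, the state is a leaf. Discard it if $J$ has an empty hyperedge. Otherwise apply Lemma 2.1, with $\lambda=\theta=\beta$, to the hyperedges of $J$ under distance in $I(J)$. Each cluster lies in a ball of radius $h$, so it has at most $(1-\delta)m'$ hyperedges. Solve each cluster recursively, with vertex set $V(J)$.

The candidate of the leaf is the union of these solutions, the set $S$, and a greedy hitting set for $\mathcal D$ in $H'$. Every candidate is a hitting set of $H'$. The call returns the cheapest one. There are at most $D$ levels of calls with $m'>0$.

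**Claim 1.** *Every branch has $(h\log M)^{O(1)}$ heavy steps.*

Let $p$ be the touching probability at a branching state, and let $\alpha$ be as in Theorem 4.3(2). If $p\le\eta/(81N)$ for an even $N\ge4$, then Lemma 3.4 gives a subcubic induced subgraph with at most $9N(2h+1)$ nodes and treewidth at least $\eta N$. This contradicts Theorem 4.3(2) for a suitable $N=O(h^{1/\alpha})$. Hence $p=\Omega(h^{-1/\alpha})$.

Some fixed connector is touched by the random connector with probability at least $p$, and it has at most $2h+1$ nodes. So the random connector meets $N[z]$ with probability at least $p/(2h+1)$. Consider
$$\Phi=\frac1{m'^2}\sum_{e,f}\ln\bigl(1+|\mathcal P(e,f)|\bigr).$$
This potential is nonnegative, starts at $O(h\log M)$, and never increases. Removing $k'$ of $k\ge1$ paths lowers $\ln(1+k)$ by at least $k'/(2k)$. A heavy step deletes $N[z]$ and therefore lowers $\Phi$ by at least $p/(4h+2)$. This proves Claim 1.

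A branch has at most $M$ steps and is determined by the positions and choices of its heavy steps. Each heavy step has at most $M^K$ choices. Claim 1 and the bound $D$ on the recursion depth now give the running time.

**Claim 2.** *If all recursive calls have expected ratio at most $\rho\ge1$, then the current call has expected ratio at most $(1+5\beta)\rho$.*

Let $O^*$ be optimal for $H'$, and follow this branch. At a vertex $z$, take the heavy step exactly if $z\in O^*$. At a hyperedge $z$, take the heavy step with $T=z\cap O^*\cap V(J)$ if this set has at most $K$ elements, and take the light step otherwise.

Along this branch, $S\subseteq O^*$ and $O^*\setminus S\subseteq V(J)$, and the set $O^*\setminus S$ hits all hyperedges of $J$. In particular, the sets $T$ are nonempty and the leaf is not discarded. Every deferred hyperedge contains more than $K$ vertices of $O^*$. Thus value $1/K$ on $O^*$ is a fractional hitting set for $\mathcal D$. By (F3), the greedy set costs at most $\beta c(O^*)$.

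The hyperedges of $J$ through a vertex have pairwise distance at most two. By Lemma 2.1(b), they meet at most $e^{2\beta}/(1-\beta)\le1+4\beta$ clusters in expectation. So the optima of the clusters sum to at most $(1+4\beta)c(O^*\setminus S)$ in expectation. The candidate of this leaf has expected cost at most
$$c(S)+\beta c(O^*)+\rho(1+4\beta)c(O^*\setminus S)\le(1+5\beta)\rho\,c(O^*).$$
This proves Claim 2. The overall ratio is at most $(1+5\beta)^D\le e^{\varepsilon/2}\le1+\varepsilon$. ∎

### 4.3 Examples

A *distance-$r$ dominating set* of a graph is a hitting set for its balls of radius $r$.

**Corollary 4.7.** *Theorems 4.5 and 4.6 apply to the following hypergraphs.*

*(a) Intersection hypergraphs of two families of non-piercing regions in the plane, in the sense of [31].*

*(b) Balls of arbitrary radii in $K_t$-minor-free graphs with positive edge lengths, for fixed $t$.*

*(c) Balls of arbitrary integer radii in disk graphs with unit edge lengths.*

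*Proof.* We check that patterns exclude a fixed minor, and apply Corollary 4.4.

(a) These hypergraphs form a hereditary class and have planar supports [31]. Apply Lemma 3.5.

(b) We use the standard Voronoi contraction. Given a vertex set $W$, assign each vertex to a nearest vertex of $W$, breaking ties by a fixed order. Delete the components without vertices of $W$, and contract each cell. This gives a minor on $W$. If $u\in W$ lies in a ball with center $s$, then every vertex on a shortest $s$–$u$ path is assigned to a vertex of that ball. So the minor is a support of $H[W]$, and Lemma 3.5 applies.

(c) We use an uncrossing argument like those in the VC-dimension bounds of [7, 11]. Enlarge and perturb the disks slightly so that their centers are in general position, and draw edges as segments between centers. Draw the incidence between a ball with center $s$ and a vertex $v$ along a shortest $s$–$v$ path.

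Suppose that two such paths, $P$ from $s$ to $v$ and $P'$ from $s'$ to $v'$, meet in the plane. We claim that
$$\operatorname{dist}(s,v')+\operatorname{dist}(s',v)\le|P|+|P'|+1,\tag{$*$}$$
where $|P|$ counts edges. If the paths share a vertex, exchange their tails.

Otherwise an edge $ab$ of $P$ crosses an edge $cd$ of $P'$. In Euclidean length, both $|ac|+|bd|$ and $|ad|+|bc|$ are at most $|ab|+|cd|$, which is at most the sum of the four radii. So one of $ac,bd$ and one of $ad,bc$ are edges. By symmetry, assume that $a$ or $b$ is adjacent to both $c$ and $d$, and that $c$ precedes $d$ on $P'$. Exchanging tails through that vertex replaces the edge $cd$ by two edges. This proves $(*)$.

By $(*)$ and integrality, $v'$ lies in the first ball or $v$ lies in the second. In an induced long subdivision of a pattern, the paths of two independent edges do not touch. Their drawings are therefore disjoint. By the Hanani–Tutte theorem [34], every pattern is planar. ∎

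For $r=1$ and unit costs, the PTAS in (c) is due to Gibson and Pirwani [14].

## 5 Constructing separations

The proof of Theorem 3.3 repeatedly assigns weights to the vertices. If all balls in the resulting metric are small, we find a separation (Section 5.2). Otherwise we route paths through a large ball and raise the weights that they use. If this goes on for long, the paths rarely touch, and Lemma 3.4 yields a pattern of large treewidth. We prove that lemma first.

### 5.1 From connectors to patterns

*Proof of Lemma 3.4.* Replace every edge of $F_N$ by a path of six *sub-edges*, giving $9N$ sub-edges in total. Map all vertices of this subdivision to independent uniform terminals. For each sub-edge $f$, independently draw a connector $Q_f$ between the images of its ends. Two sub-edges without a common end receive independent random connectors.

Delete an edge of $F_N$ whenever one of its sub-edges has an empty connector. For each pair of sub-edges that have no common end and whose connectors touch, delete an edge containing one of them. The expected number of deletions is at most
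$$9N\cdot2\delta+\frac{(9N)^2}{2}\cdot\frac{\eta}{81N}=\eta N .$$
Fix an outcome with at most $\eta N$ deletions. Let $F$ be the remaining graph, without its isolated vertices. Deleting an edge lowers treewidth by at most one, so $\operatorname{tw}(F)\ge\eta N$. Among the sub-edges of $F$, all connectors are nonempty, and those of sub-edges without a common end do not touch.

For a vertex $z$ of $F$, let $Z_z$ be the union of the connectors of the sub-edges at $z$. For an edge $g=zz'$ with sub-edges $f_1,\dots,f_6$ in order, let $M_g=Q_{f_2}\cup\dots\cup Q_{f_5}$. All these sets are connected. The only touching pairs among them are $Z_z$ and $M_g$ with $z\in g$, and these pairs intersect.

Let $R_g$ be a shortest path in $I[M_g]$ from a node touching $Z_z$ to a node touching $Z_{z'}$. Its ends $a_{g,z}$ and $a_{g,z'}$ lie in $Q_{f_2}$ and $Q_{f_5}$, respectively. No node of $M_g$ touches both $Q_{f_2}$ and $Q_{f_5}$, so $R_g$ has at least three edges. By minimality, $R_g$ is an induced path, it is disjoint from $Z_z$, and $a_{g,z}$ is its only node with a neighbor in $Z_z$. The same holds at $z'$. Thus the sets $Z_z$ and the paths $R_g$ model the 1-subdivision of $F$ as an induced minor.

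Now let $I$ be bipartite. For each $z$, mark the at most three nodes $a_{g,z}$. Let $T_z$ be a minimal connected induced subgraph on these nodes and nodes of $Z_z$ that contains all marked nodes.

We claim that $T_z$ is a tree. Otherwise it has a 2-connected block, which has at least four nodes because $I$ is bipartite. By minimality, each node of this block is marked or separates a marked node from the block. These marked nodes are distinct, so there are at least four of them, a contradiction. Minimality also shows that all leaves of $T_z$ are marked.

Together with the first edges of the incident paths $R_g$, the tree $T_z$ is a subdivided star with $\deg_F(z)$ arms and center in $T_z$. Hence the trees $T_z$ and the paths $R_g$ together induce a long subdivision of $F$. It lies in the union of the connectors $Q_f$. ∎

### 5.2 All balls are small

Let $x$ be a probability distribution on $V$. Give each nonempty hyperedge the *length*
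$$\operatorname{len}(e)=\sum_{v\in e}\bigl(x(v)+1/n\bigr)\in[1/n,2].$$
The length of a path in $I(H)$ is the total length of its hyperedges. Shortest paths define a metric $d_x$ on $V$.

**Lemma 5.1.** *Let $n\ge2$ and $\ell>0$. If every $d_x$-ball of radius $\ell$ has at most $(1-\delta)n$ vertices, then a balanced separation of order $O(\ell^{-1}\log^2n\log(m+2))$ can be found in expected polynomial time.*

*Proof.* For $0\le j\le\lfloor\log_2n\rfloor+1$, let $E_j$ consist of the hyperedges with length in $(2^{-j},2^{1-j}]$. The function $v\mapsto2^j(x(v)+1/n)$ is a fractional hitting set for $E_j$ of total value $2^{j+1}$. By (F3), we can find a hitting set $X_j$ for $E_j$ of size $O(2^j\log(m+2))$.

Apply Lemma 2.1 to $d_x$ with $\theta=1/2$ and $\lambda=\ln(2n)/\ell$. Every cluster lies in a ball of radius $\ell$. For each $j$ and each $v\in X_j$, put $v$ into a set $X$ if the ball of radius $2^{1-j}$ around $v$ meets more than one cluster. This ball contains every hyperedge of $E_j$ through $v$. Hence $X$ hits every hyperedge that meets two clusters. By Lemma 2.1(a),
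$$\mathbb E|X|\le\sum_j|X_j|\cdot2\lambda\cdot2^{2-j}=O\bigl(\ell^{-1}\log^2n\log(m+2)\bigr).$$
Resample until $|X|$ is at most twice this bound.

Finally, group the clusters into two sets $V_1,V_2$ of size at most $(1-\delta)n$. If some cluster has at least $\delta n$ vertices, take it as $V_1$. Otherwise add clusters to $V_1$ until it has at least $\delta n$ vertices. Then $(V_1\cup X,V_2\cup X)$ is the desired separation. ∎

### 5.3 Proof of Theorem 3.3

The *shadow* of a set of nodes of $I(H)$ consists of its vertices together with all vertices of its hyperedges. For $\ell\in(0,1]$, run the following multiplicative-weights procedure for $T=\lceil\ell^{-1}\ln n\rceil$ rounds. Initially $w(v)=1$ for all $v$.

In round $i$, let $x$ be proportional to $w$. If Lemma 5.1 applies, stop and return its separation. Otherwise take a $d_x$-ball $U_i$ of radius $\ell$ with more than $(1-\delta)n$ vertices. For each $u\in U_i$, fix a path $P_{i,u}$ of length at most $\ell$ from the center to $u$. Define
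$$L_i(v)=\tfrac1n\bigl|\{u\in U_i: v\text{ is in the shadow of }P_{i,u}\}\bigr|\in[0,1],$$
and multiply each $w(v)$ by $1+L_i(v)$.

Suppose that all $T$ rounds are completed. We show that $\ell=\Omega(1/(\kappa\sqrt n))$, where $\kappa=\kappa(H)$.

Since $U_i$ has at least two vertices, $\ell\ge1/n$. The shadow of $P_{i,u}$ has $x$-weight at most $\ell$, except possibly when $u$ is the center. Thus
$$\sum_vx(v)L_i(v)\le\ell+1/n\le2\ell,$$
and the final weights sum to at most $ne^{2\ell T}\le e^{3\ell T}$. Since $1+a\ge2^a$ for $a\in[0,1]$, every vertex $v$ satisfies
$$\frac1T\sum_iL_i(v)\le\frac{3\ell}{\ln2}\le5\ell .$$

Define a connector scheme with terminal set $V$. Given $a$ and $b$, choose $i$ uniformly at random. Return $P_{i,a}\cup P_{i,b}$ if $a,b\in U_i$, and the empty set otherwise. This scheme is reliable. Each vertex lies in the shadow of the random connector with probability at most $10\ell$. Connectors that touch have intersecting shadows, so the touching probability is at most $100n\ell^2$.

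Let $N$ be the least even integer greater than $(\kappa/\eta)^2$. Then $4\le N\le2(\kappa/\eta)^2$. If $100n\ell^2\le\eta/(81N)$, then Lemma 3.4 gives a pattern $F$ with
$$\operatorname{tw}(F)/\sqrt{|V(F)|}\ge\eta\sqrt N>\kappa,$$
which is impossible. Hence $\ell=\Omega(1/(\kappa\sqrt n))$, as claimed.

Now try $\ell=1,\frac12,\frac14,\dots$ until the procedure returns a separation. This happens at the latest when $\ell<1/n$, so the total expected time is polynomial. For the successful value, either $\ell=1$ or the run with $2\ell$ was completed. In both cases $1/\ell=O(\kappa\sqrt n)$, and Lemma 5.1 gives the stated order. ∎

## 6 Supplement I: Limits of the results

**The bound is nearly tight.** View a graph as a hypergraph with hyperedges of size two. Every support contains the graph, and every pattern is a topological minor of it. Graphs of genus $g\ge1$ have treewidth $O(\sqrt{gn})$, and this bound is attained [15]. Such graphs have $\kappa=O(\sqrt g)$, so Theorem 4.2 is tight up to its logarithmic factors.

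**Heredity is needed.** Adding one new vertex to all hyperedges gives any hypergraph a star support. So a support of $H$ alone says nothing about its patterns.

**Hyperedges of size three are needed.** One might hope to test only the *Delaunay graphs*, which are formed by the size-two hyperedges of subhypergraphs. In the dual of $F_N$, every vertex lies in two hyperedges, so all Delaunay graphs have maximum degree two. Yet the incidence graph is subcubic and has linear treewidth. By the first step in the proof of Theorem 4.3, so does every support.

**The factor $\sqrt n$ remains even for very simple patterns.** We use a variant of the Pohoata–Davies construction [9, 30]. On the cells of a $k\times k$ array, take as hyperedges the columns and the pairs of horizontally adjacent cells. In any support, the unions of a row and a column form a bramble of order $k$. So the treewidth is at least $k-1$.

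In a subcubic induced subgraph of the incidence graph, however, each surviving column keeps at most three vertices. These vertices separate what lies to their left from what lies to their right. Between consecutive surviving columns there are only disjoint paths. All such subgraphs therefore have bounded treewidth.

## 7 Supplement II: Independent sets in induced-minor-free graphs

The proof of Theorem 4.6 has a consequence for graphs, of which we know no earlier proof. It extends the QPTAS for independent sets of polygons [1] and needs no representation.

**Theorem 7.1.** *For every fixed graph $\Gamma$, Maximum Weight Independent Set has a randomized QPTAS on graphs excluding $\Gamma$ as an induced minor.*

*Proof.* Run the algorithm of Theorem 4.6 on the graph itself in place of the incidence graph. The terminals are the vertices, $m'$ is the number of vertices in the current call, and $M=n+1$.

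Let $t=|V(\Gamma)|$. Any graph $F$ supplied by Lemma 3.4 is $K_t$-minor-free, since otherwise $\Gamma$ would be an induced minor of its 1-subdivision. By (F2), $N=O(t^3)$. So every reliable scheme has touching probability $\Omega(t^{-3})$.

A heavy step chooses $z$ and deletes $N[z]$. A light step deletes $z$. Claim 1 and the running time carry over.

At a leaf, apply Lemma 2.1 to the remaining graph with $\lambda=\theta=\beta$. Discard every vertex whose closed neighborhood meets two clusters, which happens to each vertex with probability at most $4\beta$. The remainders of different clusters do not touch, so we solve them recursively and combine the results with the chosen vertices. Return the heaviest candidate.

Following the branch consistent with an optimal solution shows that each level loses a factor of at most $1-4\beta$ in expectation. Finally, $(1-4\beta)^D\ge1-\varepsilon$. ∎

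## 8 Conclusion

Whether a hereditary class has supports with small separators is decided by its subcubic members. Three questions remain open here. First, can the logarithmic factors in Corollary 4.4 be removed? Second, our supports have small treewidth and good divisions, but we do not control their individual subgraphs. Can they be chosen so that every subgraph has strongly sublinear separators? Third, can Theorem 4.6 be improved to a PTAS?
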